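# A short proof of the Chaudru de Raynal–Frikha theorem on McKean–Vlasov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaudru de Raynal and Frikha proved that a uniformly elliptic McKean–Vlasov equation is weakly well posed when the drift is bounded, measurable and Lipschitz in total variation, and the diffusion matrix and its linear functional derivative are Hölder continuous. We give a short proof under weaker hypotheses. It uses no parametrix series, no estimate on a variable-coefficient heat kernel, and no prior uniqueness theorem for linear equations. The main point is that the small factor needed for a contraction can be read off the martingale problem itself, in the norm dual to $C_b^2$.

## 1. Introduction

### Setting

Let $\mathcal P$ be the set of probability measures on $\mathbb R^d$. Fix $\eta\in(0,1]$ and $\lambda\ge1$. Let $\mathcal S$ be the compact convex set of symmetric matrices $S$ with $\lambda^{-1}I\le S\le\lambda I$.

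Vectors and matrices carry the Euclidean norm, and $A:B=\sum A_{ij}B_{ij}$. For a function $f$ on $\mathbb R^d$, $|f|_\infty$ is its supremum norm and $[f]_\eta$ its Hölder seminorm. For a finite signed measure $\nu$, write $\nu(f)=\int f\,d\nu$ and

$$
\|\nu\|=\sup\{\nu(f): f\in C_c,\ |f|\le1\},\qquad
\|\nu\|_*=\sup\{\nu(f): f\in C_b^2,\ |f|,|Df|,|D^2f|\le1\}.
$$

Thus $\|\nu\|$ is the total variation norm, and $\|\nu\|_*\le\|\nu\|$.

Given bounded Borel coefficients $a_t(x)\in\mathcal S$ and $b_t(x)\in\mathbb R^d$, put $L_t=\frac12a_t:D^2+b_t\cdot D$. A law $P$ on $C([0,\infty);\mathbb R^d)$, with canonical process $X$, solves the *linear problem* for $(a,b)$ if

$$
f(X_t)-f(X_0)-\int_0^tL_sf(X_s)\,ds
$$

is a martingale for every $f\in C_b^2$. Its *marginals* are the laws $\mu_t$ of $X_t$.

Given coefficients $a(t,x,m)$ and $b(t,x,m)$ with $m\in\mathcal P$, the law $P$ solves the *nonlinear problem* if it solves the linear problem for $a(t,x,\mu_t)$ and $b(t,x,\mu_t)$, where $\mu_t$ are its own marginals. For $a=\sigma\sigma^*$ this is the martingale formulation of

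$$
dX_t=b(t,X_t,\mu_t)\,dt+\sigma(t,X_t,\mu_t)\,dW_t,\qquad \mu_t=\operatorname{Law}(X_t).
$$

**Theorem 1** (Chaudru de Raynal and Frikha [2, Theorem 3.4]). *Assume that:*

1. *$b$ is bounded and measurable, and Lipschitz in $m$ for total variation, uniformly in $(t,x)$;*
2. *$a$ is continuous, takes values in $\mathcal S$, and is $\eta$-Hölder in $x$, uniformly in $(t,m)$;*
3. *$a$ has a linear functional derivative $\frac{\delta a}{\delta m}(t,x,m)(y)$ that is bounded and $\eta$-Hölder in $(x,y)$, uniformly in $(t,m)$.*

*Then the nonlinear problem has exactly one solution for every initial law $\mu_0\in\mathcal P$. In particular, uniqueness in law holds for the stochastic equation.*

These are hypotheses (HR) and (HE) of [2]. The bound on $\delta a/\delta m$ is uniform in all variables, as in [2, Remark 3.3 and §4.4]. The later results of [2], on smoothness of the density and the associated PDE under stronger hypotheses, are not treated here.

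We prove the following more general statement, in which $a^m=a(t,\cdot,m)$ and $b^m=b(t,\cdot,m)$.

**Theorem 2.** *Let $a(t,x,m)\in\mathcal S$ and $b(t,x,m)\in\mathbb R^d$ be Borel in $(t,x)$ for each $m$. Suppose there is a constant $K$, and for each $\varepsilon>0$ a constant $K_\varepsilon$, such that for all $t,m,m'$,*

$$[a^m]_\eta+|b^m|_\infty\le K,\tag{A1}$$

$$|a^m-a^{m'}|_\infty+[a^m-a^{m'}]_\eta+|b^m-b^{m'}|_\infty\le K\|m-m'\|,\tag{A2}$$

$$|a^m-a^{m'}|_\infty\le\varepsilon\|m-m'\|+K_\varepsilon\|m-m'\|_*.\tag{A3}$$

*Then the nonlinear problem has exactly one solution for every initial law $\mu_0\in\mathcal P$.*

### Earlier proofs

The proof in [2, §4] iterates on transition densities. It takes as input the Stroock–Varadhan well-posedness theorem and the Gaussian upper bound given by the parametrix series. It then proves four pointwise bounds on differences of kernels, and runs a joint induction on two $L^1$ norms, one of them weighted by the distance to the starting point. Zhao [10] extended the theorem to singular drifts, also by comparing transition densities through the parametrix expansion.

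The shortest related proof I know is due to Pascucci and Rondelli [8]. They obtain a contraction in the dual Hölder norm by quoting the existence of the fundamental solution and the estimates on its second derivatives. Their drift must be Hölder in $x$ and Lipschitz in $m$ for that norm. This excludes drifts such as $b(x,m)=m((-\infty,x])$, so their result does not give Theorem 1.

Huang and Wang [4] treat drifts that are Lipschitz in variation when $\sigma$ is Lipschitz in $x$. They use Zvonkin's transformation, the parametrix series and two nested fixed points. Huang, Ren and Wang [3] allow Lipschitz dependence on the law for transport distances with general concave costs. They need $a$ to be weakly differentiable in $x$, and they do not cover drifts that are only Lipschitz in total variation.

### What is new

The drift forces us to work in total variation. In that norm, a change of size $\alpha$ in the diffusion matrix can change the marginals by order $\alpha$, however short the time. This is the difficulty of the theorem.

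We resolve it without refining the kernel estimates. Take two solutions on $[0,T]$. Let $v$ and $w$ be the largest distances between their marginals in $\|\cdot\|$ and $\|\cdot\|_*$, and let $\alpha$ be the uniform distance between their diffusion matrices. Then

$$
v\le C\alpha+CT^{\eta/2}v,\qquad \alpha\le\varepsilon v+K_\varepsilon w,\qquad w\le CTv.
$$

Choosing $\varepsilon$ and then $T$ small gives $v=0$.

The second inequality is (A3), which comes from mollification. The third follows directly from the definition of the martingale problem. Together they replace the weighted estimates of [2]. The first inequality is then allowed to be crude, and one application of Itô's formula proves it. Since only marginals appear, the fact that they have mass one replaces all bounds on transition densities.

The same estimates give existence, and also uniqueness for the linear problem. They further show that in Theorem 1, Hölder continuity of $\delta a/\delta m$ in $y$ can be weakened to uniform continuity. To my knowledge this extension is new.

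Several ingredients are known. The Gaussian frozen at its end point is Levi's parametrix and is also used in [2]. Using it just once, without the series, to prove uniqueness for a linear martingale problem is the idea of Bass and Perkins [1]. Pointwise stability estimates related to (6) below were obtained from the full series in [6]. A mollification inequality similar to (A3), with the Wasserstein distance in place of $\|\cdot\|_*$, is [3, Lemma 2.1]. Metrics dual to smooth test functions are discussed for smooth coefficients in [7].

### Results used without proof

Besides Itô's formula and Banach's fixed point theorem, we use three textbook facts [5, Chapter 21].

- Solutions of the linear problem are exactly the laws of weak solutions of $dX=b_t(X)\,dt+a_t^{1/2}(X)\,dW$.
- (Skorokhod.) A weak solution exists for every initial law if the coefficients are bounded, Borel, and continuous in $x$.
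- (Girsanov.) Weak existence is preserved when $a^{1/2}c$ is added to the drift, with $c$ bounded and Borel.

Throughout, $C$ denotes a constant depending only on $d,\eta,\lambda,K$.

## 2. Theorem 2 implies Theorem 1

Take $K$ large compared with the constants in Theorem 1. Condition (A1) and the part of (A2) concerning $b$ are assumed there. The linear functional derivative satisfies [2, (2.2)]

$$
a^m(x)-a^{m'}(x)=\int k(x,y)\,(m-m')(dy),\qquad
k(x,y)=\int_0^1\frac{\delta a}{\delta m}\big(t,x,\theta m+(1-\theta)m'\big)(y)\,d\theta .
$$

The kernel $k$ is bounded and $\eta$-Hölder in $x$, uniformly in the other variables. This gives (A2).

Let $k_h$ be the mollification of $k$ in $y$ at scale $h\le1$. Then $|k-k_h|\le Ch^\eta$, and $k_h$ and its first two $y$-derivatives are bounded by $Ch^{-2}$. Hence

$$
|a^m-a^{m'}|_\infty\le Ch^\eta\|m-m'\|+Ch^{-2}\|m-m'\|_*,
$$

which gives (A3). ∎

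Any modulus of continuity in $y$ could replace $h^\eta$ here. This proves the extension mentioned above.

## 3. Two estimates for linear equations

Call a pair of Borel coefficients $a_t(x)\in\mathcal S$, $b_t(x)\in\mathbb R^d$ *admissible* if $[a_t]_\eta+|b_t|_\infty\le K$ for all $t$. The linear problem for such a pair has a solution for every initial law: solve it without drift by Skorokhod's theorem, then apply Girsanov's theorem with $c=a^{-1/2}b$.

Let $g_A$ be the centred Gaussian density with covariance $A$, and put $\gamma_\tau=g_{2\lambda\tau I}$.

**Lemma 3.** *For $S,S'\in\mathcal S$, $\tau>0$, $j\in\{0,1,2\}$ and $\beta\in\{0,\eta\}$,*

$$|z|^\beta\,|D^jg_{\tau S}(z)|\le C\tau^{(\beta-j)/2}\gamma_\tau(z),\tag{1}$$

$$|z|^\beta\,|D^jg_{\tau S}(z)-D^jg_{\tau S'}(z)|\le C|S-S'|\,\tau^{(\beta-j)/2}\gamma_\tau(z).\tag{2}$$

*Proof.* By scaling we may take $\tau=1$. The function $D^jg_S(z)$ and its first derivatives in $S$ are polynomials in $z$, with coefficients bounded on $\mathcal S$, multiplied by $\exp(-\frac12z\cdot S^{-1}z)\le e^{-|z|^2/(2\lambda)}$. Their products with $|z|^\beta$ are therefore bounded by $Ce^{-|z|^2/(4\lambda)}$. This gives (1), and (2) follows by the mean value inequality on the convex set $\mathcal S$. ∎

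Fix an admissible pair and a time $t\in(0,1]$. For $0\le s<t$ define

$$
S_s(y)=\frac1{t-s}\int_s^ta_r(y)\,dr\in\mathcal S,\qquad G_s(x,y)=g_{(t-s)S_s(y)}(x-y),
$$

$$
H_s(x,y)=\tfrac12\big(a_s(x)-a_s(y)\big):D_x^2G_s(x,y)+b_s(x)\cdot D_xG_s(x,y).
$$

Apply (1) with $(j,\beta)=(2,\eta)$ and $(1,0)$. Since $(t-s)^{-1/2}\le(t-s)^{\eta/2-1}$, we get

$$|H_s(x,y)|\le C(t-s)^{\eta/2-1}\gamma_{t-s}(x-y).\tag{3}$$

**Lemma 4.** *For any solution of the linear problem, the marginal $\mu_t$ has the density*

$$p_t(y)=\int G_0(x,y)\,\mu_0(dx)+\int_0^t\!\!\int H_s(x,y)\,\mu_s(dx)\,ds.\tag{4}$$

*Proof.* Fix $y$ and $r<t$, and put $A_s=(t-s)S_s(y)$, so that $dA_s=-a_s(y)\,ds$. The derivative of $g_A$ with respect to $A$ in a symmetric direction $B$ is $\frac12B:D^2g_A$, as one sees from the Fourier transform. By Itô's formula, the process $G_s(X_s,y)=g_{A_s}(X_s-y)$ therefore has drift $H_s(X_s,y)\,ds$. Its stochastic integral has a bounded integrand on $[0,r]$. Taking expectations,

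$$\int G_r(x,y)\,\mu_r(dx)=\int G_0(x,y)\,\mu_0(dx)+\int_0^r\!\!\int H_s(x,y)\,\mu_s(dx)\,ds.\tag{5}$$

Let $f\in C_c$ and $u_r(x)=\int f(y)G_r(x,y)\,dy$. We claim that $u_r\to f$ uniformly as $r\uparrow t$. Indeed, $|S_r(x)-S_r(y)|\le K|x-y|^\eta$. By (2), replacing $S_r(y)$ with $S_r(x)$ changes $u_r(x)$ by at most $C|f|_\infty(t-r)^{\eta/2}$. After this replacement, we are averaging the uniformly continuous function $f$ against a Gaussian law with mean $x$ and covariance at most $\lambda(t-r)I$. The claim follows.

Now integrate (5) against $f(y)\,dy$ and let $r\uparrow t$. The left side is $\mu_r(u_r)$, which tends to $\mu_t(f)$ because paths are continuous. By (1), (3) and Fubini's theorem, the right side tends to $\int fp_t\,dy$. ∎

For a family $\nu=(\nu_t)$ of signed measures, write $\|\nu\|_T=\sup_{t\le T}\|\nu_t\|$ and $\|\nu\|_{*,T}=\sup_{t\le T}\|\nu_t\|_*$.

**Proposition 5.** *There is $T_0\in(0,1]$, depending only on $d,\eta,\lambda,K$, with the following property. Let $\mu,\mu'$ be the marginals of solutions for admissible pairs $(a,b)$, $(a',b')$, with $\mu_0=\mu_0'$. For $T\le T_0$ put*

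$$
\alpha=\sup_{t\le T}|a_t-a_t'|_\infty,\qquad
\delta=\sup_{t\le T}\big(|a_t-a_t'|_\infty+[a_t-a_t']_\eta+|b_t-b_t'|_\infty\big).
$$

*Then*

$$\|\mu-\mu'\|_T\le C\alpha+CT^{\eta/2}\delta,\tag{6}$$

$$\|\mu-\mu'\|_{*,T}\le CT\delta.\tag{7}$$

*Proof.* Fix $t\in(0,T]$, and use primes for the objects built from $(a',b')$. We have $|S_s(y)-S_s'(y)|\le\alpha\le\delta$, and

$$
\begin{aligned}
H_s-H_s'={}&\tfrac12\big((a_s-a_s')(x)-(a_s-a_s')(y)\big):D_x^2G_s+(b_s-b_s')(x)\cdot D_xG_s\\
&+\tfrac12\big(a_s'(x)-a_s'(y)\big):D_x^2(G_s-G_s')+b_s'(x)\cdot D_x(G_s-G_s').
\end{aligned}
$$

Apply (1) to the first line, and (2) to the second line and to $G_0-G_0'$. This gives

$$|H_s-H_s'|\le C\delta\,(t-s)^{\eta/2-1}\gamma_{t-s}(x-y),\qquad |G_0-G_0'|\le C\alpha\,\gamma_t(x-y).\tag{8}$$

By (4), with all spatial integrals taken in $x$,

$$
p_t-p_t'=\int(G_0-G_0')\,d\mu_0+\int_0^t\Big(\int H_s\,d(\mu_s-\mu_s')+\int(H_s-H_s')\,d\mu_s'\Big)ds .
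$$

Take the $L^1$ norm in $y$, using (3), (8) and $\int\gamma_\tau=1$. Then take the supremum over $t$:

$$
\|\mu-\mu'\|_T\le C\alpha+CT^{\eta/2}\big(\|\mu-\mu'\|_T+\delta\big).
$$

Choose $T_0$ so that $CT_0^{\eta/2}\le\frac12$ here. Since $\|\mu-\mu'\|_T\le2$ is finite, (6) follows. In particular, $\|\mu-\mu'\|_T\le C\delta$.

For (7), let $f\in C_b^2$ satisfy $|f|,|Df|,|D^2f|\le1$. Then $|L_sf|\le C$ and $|L_sf-L_s'f|\le\delta$. Taking expectations in the two martingale problems gives

$$
(\mu_t-\mu_t')(f)=\int_0^t\Big((\mu_s-\mu_s')(L_sf)+\mu_s'(L_sf-L_s'f)\Big)ds
\le T\big(C\|\mu-\mu'\|_T+\delta\big)\le CT\delta .\qquad ∎
$$

**Corollary 6.** *The linear problem for an admissible pair has exactly one solution for each initial law.*

*Proof.* Let $P,P'$ be two solutions. By (6) with $\alpha=\delta=0$, their marginals agree on $[0,T_0]$. Admissibility is preserved by time shifts, so restarting shows that they agree at all times.

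We conclude by the usual conditioning argument [9, §6.2]. Suppose that $P$ and $P'$ give the same law to $(X_{t_1},\dots,X_{t_n})$, where $t_1<\dots<t_n$. Let $E$ be an event of positive probability determined by these variables. Under $P(\cdot\mid E)$ and $P'(\cdot\mid E)$, the process $X_{t_n+\cdot}$ solves the same shifted problem with the same initial law. Hence $X_{t_{n+1}}$ has the same law under both, for any $t_{n+1}>t_n$. By induction, all finite-dimensional distributions of $P$ and $P'$ agree. ∎

## 4. Proof of Theorem 2

**The space.** Let $0<T\le T_0$. Let $\mathcal F$ be the set of weakly continuous flows $m:[0,T]\to\mathcal P$ such that $m_0=\mu_0$ and $m_t$ has a density for every $t>0$. It contains the heat flow started at $\mu_0$. It is complete for $\|\cdot\|_T$, and hence for the equivalent metric

$$
\rho(m,m')=\|m-m'\|_T+T^{-1/2}\|m-m'\|_{*,T}.
$$

**The map.** For $m\in\mathcal F$, the coefficients $a(t,x,m_t)$ and $b(t,x,m_t)$ are Borel in $(t,x)$. To see this, use the separability of $L^1$ to choose a sequence $(\nu_n)$ that is dense for $\|\cdot\|$ in the range of $m$. Each function $t\mapsto\|m_t-\nu_n\|$ is lower semicontinuous. By (A2), every entry $c$ of $a$ or $b$ satisfies

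$$
c(t,x,m_t)=\inf_n\big(c(t,x,\nu_n)+K\|m_t-\nu_n\|\big),
$$

so it is Borel.

Setting $m_t=m_T$ for $t>T$, we thus obtain an admissible pair by (A1). Let $\Phi m$ be the marginals on $[0,T]$ of the solution of its linear problem started at $\mu_0$. By Lemma 4, $\Phi$ maps $\mathcal F$ into itself. By (6), $\Phi m$ does not depend on how the coefficients are extended after time $T$.

**The contraction.** Let $m,m'\in\mathcal F$, and let $\alpha,\delta$ be the quantities of Proposition 5 for the two resulting pairs. By (A2) and (A3),

$$
\delta\le K\rho(m,m'),\qquad \alpha\le\big(\varepsilon+K_\varepsilon\sqrt T\big)\rho(m,m').
$$

So (6) and (7) give

$$
\rho(\Phi m,\Phi m')\le C\alpha+C\big(T^{\eta/2}+\sqrt T\big)\delta
\le C\big(\varepsilon+K_\varepsilon\sqrt T+T^{\eta/2}\big)\rho(m,m').
$$

Choose first $\varepsilon$ and then $T$ so that the coefficient of $\rho(m,m')$ is at most $\frac12$. Then $\Phi$ has a unique fixed point.

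This $T$ depends on neither the initial law nor the initial time. We can therefore repeat the construction on $[T,2T]$, $[2T,3T]$ and so on, each time starting from the last marginal. Call the resulting flow $(\bar m_t)_{t\ge0}$.

**Existence.** Let $P$ solve the linear problem for $a(t,x,\bar m_t)$ and $b(t,x,\bar m_t)$, started at $\mu_0$. By the fixed point property and induction on $n$, its marginals equal $\bar m$ on each interval $[nT,(n+1)T]$. So $P$ solves the nonlinear problem.

**Uniqueness.** Let $P'$ be any solution of the nonlinear problem started at $\mu_0$. Its marginals on $[0,T]$ belong to $\mathcal F$ by Lemma 4, and they form a fixed point of $\Phi$. They therefore equal $\bar m$ on $[0,T]$, and by restarting they do so at all times. Thus $P'$ and $P$ solve the same linear problem, and Corollary 6 gives $P'=P$. ∎

## 5. Condition (A3) cannot be dropped

Zhao [10] observed that uniqueness can fail when the diffusion matrix is only Lipschitz in total variation. Here is a simple instance. Take $d=1$, $b=0$, $\mu_0=\delta_0$ and

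$$
a(t,x,m)=F\big(m([-\sqrt t,\sqrt t\,])\big).
$$

Choose $F:[0,1]\to[1,4]$ Lipschitz, with $F(\mathbb P(|N|\le1))=1$ and $F(\mathbb P(|N|\le\frac12))=4$, where $N$ is standard normal. Then (A1) and (A2) hold. For a Brownian motion $W$, the laws of $W$ and $2W$ both solve the nonlinear problem.
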